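\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\binent}{{\cal H}}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{\bf The optimal rate of information transfer in quantum search for many targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grover's algorithm locates one target among $N$ items with about $(\pi/4)\sqrt N$ queries, and Zalka showed that this constant is optimal. For finding all of $k$ targets with $m$ parallel queries per round, the known bounds leave the constant open. We determine it. If $k\le N/2$, $m=o(N)$ and $k+m\to\infty$, the optimal number of rounds for vanishing error is asymptotic to $G(k/m)\sqrt{(N-k)/m}$, where $G$ is given by an elliptic integral. For sequential queries this is $\sqrt{k(N-k)}$, which beats repeated Grover search by a factor $\pi/2$ when $1\ll k\ll N$. With a fixed fraction fewer rounds, the success probability of every algorithm is exponentially small in $k$. For $1\ll k\ll N$ we also find, to leading order, the largest entropy the computer can acquire in a given time and the optimal expected time of zero-error search.
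\end{abstract}

\section{Introduction}

A single target among $N$ unstructured items can be found with about $(\pi/4)\sqrt N$ quantum queries by the algorithm of Grover \cite{Grover}. The order $\sqrt N$ is necessary by Bennett et al.\ \cite{Bennett} and Boyer et al.\ \cite{Boyer}, and Zalka \cite{Zalka} proved exact optimality and treated parallel queries. Bose et al.\ \cite{Bose} and Arikan \cite{Arikan} approached the problem through the entropy of the computer state. Arikan combined the inequalities of Fano and Holevo with a bound on the motion of eigenvalues, and showed that error probability $P_e$ requires about $(1-P_e)\sqrt N/(2\pi)$ queries.

Less is known when there are $k$ targets and all must be found. Repeating Grover's algorithm takes about $\sum_{j\le k}(\pi/4)\sqrt{N/j}\approx(\pi/2)\sqrt{kN}$ queries. The order $\sqrt{kN}$ is necessary even for exponentially small success probability \cite{KSW,Ambainis,Spalek}, but these bounds do not have sharp constants. A sharp constant is known for reading an arbitrary $N$-bit string, which takes about $N/2$ queries by van Dam \cite{vanDam} and Farhi et al.\ \cite{Farhi}. With $m$ queries per round, Grover and Radhakrishnan \cite{GR} proved a lower bound of order $\sqrt{Nk/(m\min\{m,k\})}$ for labelled targets and $k,m\le\sqrt N$, and came within a factor $O(\sqrt{\log m})$ of it. Recently, Shirobokov et al.\ \cite{Shirobokov} reduced the expected number of rounds for finding all targets with zero error by factors of up to $2.57$, for powers of two $k,m\le1024$. Senge \cite{Senge} reports a lower bound in that model for one target. To our knowledge, the optimal constant for many targets was unknown even for $m=1$.

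In this paper we find the constant for every ratio $k/m$, together with the whole curve of information gained against time. The result is Proposition~\ref{main}. Its proof consists of a new algorithm and a matching lower bound for all algorithms.

\section{A general framework for parallel search}

The target set $X$ is uniformly distributed over the $k$-element subsets of $\{1,\dots,N\}$. The number $k$ is known, $1\le k\le N/2$, and we put $n=N-k$. A set $x$ is identified with its indicator string.

An oracle call applies $I-2\sum_{i\in x}\ket i\bra i$ to a register spanned by $\ket1,\dots,\ket N$ and an idle state $\ket0$. A \emph{round} consists of $m$ simultaneous calls. In a suitable orthonormal basis $\{\ket y\}$ of the computer, a round acts as
\be
O_x\ket y=(-1)^{|Q(y)\cap x|}\ket y,\qquad |Q(y)|\le m,
\label{oracle}
\ee
where $Q(y)$ is the set of items named by an odd number of the $m$ registers. Conversely, any operator of the form (\ref{oracle}) takes one round: write $Q(y)$ into the registers, call the oracle, and erase $Q(y)$. Calls to the usual Boolean oracle also have this form, in the Hadamard basis of the answer qubits.

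An algorithm starts in a state independent of $x$, alternates $K$ rounds with unitary operators independent of $x$, and ends with a projective measurement whose outcome is $Y$. The workspace is unrestricted, so this covers randomness and intermediate measurements. To \emph{find $\ell$ targets} is to output an $\ell$-element set $Y\subseteq X$, and $P_e$ is the probability of failing to do so.

Let $\ket{\psi_x(t)}$ be the computer state after $t$ rounds when $X=x$. We use the pure joint state
\be
\ket{\Psi(t)}=\binom Nk^{-1/2}\sum_x\ket x\otimes\ket{\psi_x(t)} .
\ee
Its first factor lies in the space $V\subset({\mathbb C}^2)^{\otimes N}$ spanned by the strings of weight $k$. Initially this factor is in the uniform superposition $\ket s$. Tracing out $V$ gives the computer state $\rho_C(t)$, which has the same nonzero eigenvalues as the reduced state on $V$. By Holevo's bound \cite{NC}, $I(X;Y)\le S(\rho_C(K))$. Entropies are in bits, and $\ln$ is the natural logarithm.

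Non-oracle operators do not touch $V$. A round acts on the joint state as
\be
\sum_y Z_{Q(y)}\otimes\ket y\bra y,
\label{joint}
\ee
where $Z_Q$ applies $Z={\rm diag}(1,-1)$ to each qubit in $Q$.

\section{Grover's algorithm}

We begin with one target, where the analysis of \cite{Arikan} can be made exact. Put $\theta_m=\arcsin\sqrt{m/N}$ and let $\binent$ be the binary entropy function. The bound on $P_e$ below follows from Zalka's inequalities \cite{Zalka}. We include a short proof because it also gives the entropy.

\begin{Proposition}\label{one}
Let $k=1$, $m\le N/2$ and $\omega=2K\theta_m\le\pi/2-\theta_1$. Every algorithm with $K$ rounds satisfies
\[
1-P_e\le\sin^2(\theta_1+\omega),\qquad
S(\rho_C(K))\le\binent(\sin^2\omega)+\sin^2\omega\,\log(N-1),
\]
and one algorithm attains both bounds.
\end{Proposition}

Measure the distance between unit vectors by the angle $\arccos|\langle\alpha|\beta\rangle|$. Since $\bra sZ_Q\ket s=1-2|Q|/N\ge\cos2\theta_m$, a round moves a product vector $\ket s\ket\zeta$ by at most $2\theta_m$. By induction and the triangle inequality, $\Psi(K)$ is within angle $\omega$ of such a vector. On a product vector the success probability is $1/N=\sin^2\theta_1$, which gives the first bound. Also, the largest eigenvalue $\mu$ of $\rho_C(K)$ is at least $\cos^2\omega\ge1/N$. The entropy is at most $\binent(\mu)+(1-\mu)\log(N-1)$, which decreases on $[1/N,1]$. This gives the second bound.

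For equality, run Grover's algorithm on the $m$-element sets $Q$, starting from their uniform superposition $\ket u$. (Superpositions over such sets are also used in \cite{Shirobokov}.) The oracle marks a fraction $m/N$ of the sets. The final state is therefore $\cos\omega\ket u+\sin\omega\ket{e_x}$, where the unit vector $e_x$ has coordinates proportional to $1_{x\in Q}-m/N$. The $e_x$ form a regular simplex centred at $0$ and orthogonal to $u$. An isometry thus takes the final states to
\[
\cos\omega\ket s+\sin\omega\,\frac{\ket x-\sin\theta_1\ket s}{\cos\theta_1},
\]
and these attain both bounds.

\section{An algorithm for many targets\label{cells}}

Give each item a three-dimensional cell. All cells start in the same real unit vector $\xi_0$. In one \emph{step} we choose a real unit vector $e$ and query, in superposition, the set of items whose cells are in the state $e$. For the moment we ignore the limit on the size of this set. The step applies $I-2\ket e\bra e$ to the cell of each target and leaves the other cells alone. So the state is always a product, with non-target cells in $\xi_0$ and target cells in a common known state $\xi_1$.

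Write $c=\langle\xi_0|\xi_1\rangle$, $a=\langle e|\xi_0\rangle$ and $b=\langle e|\xi_1\rangle$. The step changes $c$ to $c-2ab$, and the mean size of the queried set is $na^2+kb^2$. At the end we test each cell for being in $\xi_0$. Non-targets always pass, and each target is exposed independently with probability $1-c^2$.

This suggests the following speed, defined for real $m>0$ and $0\le c\le1$:
\be
v_m(c)=\max\{2ab:\ a,b\ge0,\ na^2+kb^2\le m,\ b^2\le1-c^2\}.
\label{speed}
\ee
The maximum is attained at
\be
b(c)=\min\Big\{\sqrt{1-c^2},\sqrt{\tfrac m{2k}}\Big\},\qquad
a(c)=\sqrt{\frac{m-kb(c)^2}{n}} .
\label{ab}
\ee
At this speed, exposing a fraction $f$ of the targets takes time
\be
K_m(f)=\int_{\sqrt{1-f}}^1\frac{dc}{v_m(c)} .
\label{time}
\ee
Let $F(\varphi\,|\,\kappa)=\int_0^\varphi(1-\kappa\sin^2\alpha)^{-1/2}d\alpha$ be the elliptic integral of the first kind. The substitution $c=\cos\alpha$ gives $K_m(1)=G(k/m)\sqrt{n/m}$, where
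\be
G(\kappa)=
\begin{cases}
\frac12F(\frac\pi2\,|\,\kappa), & \kappa\le\frac12,\\[1ex]
\frac12F\big(\arcsin\frac1{\sqrt{2\kappa}}\,\big|\,\kappa\big)+\sqrt{\kappa-\frac12}, & \kappa\ge\frac12 .
\end{cases}
\ee
For example, $G(0)=\pi/4$, $G(1)=\frac12\ln(1+\sqrt2)+1/\sqrt2\approx1.148$, and $G(\kappa)\sim\sqrt\kappa$ as $\kappa\to\infty$.

The main result says that the time (\ref{time}) can be achieved under the strict limit of $m$ calls per round, and that no algorithm is faster.

\begin{Proposition}\label{main}
Fix $0<f\le1$. In {\rm(b)}, {\rm(c)} and {\rm(d)}, let $k\to\infty$ with $k\le N/2$ and $m=o(N)$.
\begin{enumerate}
\item[\rm(a)] Let $0<\varepsilon<1$, $d=1-\cos(\varepsilon\arcsin\sqrt f)$ and $m\le d^2n/64$. Every algorithm with $K\le(1-\varepsilon)K_m(f)$ rounds finds $\lceil fk\rceil$ targets with probability
\be
1-P_e\le2k\,e^{-d^2k/16}.
\label{converse}
\ee
\item[\rm(b)] Some algorithm with $(1+o(1))K_m(f)$ rounds finds $\lceil fk\rceil$ targets with probability $1-o(1)$, for every $x$. For $f=1$ the condition $k\to\infty$ may be weakened to $k+m\to\infty$.
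\item[\rm(c)] If $k=o(N)$ and $K=(1+o(1))K_m(f)$, then the suprema of $S(\rho_C(K))$ and of $I(X;Y)$ over all algorithms with $K$ rounds are both $(f+o(1))\log\binom Nk$.
\item[\rm(d)] If $k=o(N)$, the optimal expected number of rounds for finding all targets with zero error is $(1+o(1))K_m(1)$.
\end{enumerate}
\end{Proposition}

The threshold $K_m(1)$ is also correct for vanishing error when $k$ is bounded, $m\to\infty$ and $m=o(N)$. In that case $K_m(1)\sim(\pi/4)\sqrt{N/m}$. Revealing $k-1$ randomly chosen targets and applying Proposition~\ref{one} shows that $P_e$ stays away from $0$ if $K\le(1-\varepsilon)K_m(1)$.

We shall need four elementary properties.
\begin{enumerate}
\item[(i)] By (\ref{speed}), $v_m(c)$ is nonincreasing in $c$. Hence $K_m(f)/(1-\sqrt{1-f})$ is nonincreasing in $f$.
\item[(ii)] By (\ref{ab}), $\sin\varphi/v_m(\cos\varphi)$ is nondecreasing on $(0,\pi/2]$ and at least $\frac12\sqrt{n/m}$. Hence the same is true of its average $K_m(\sin^2\varphi)/\varphi$.
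\item[(iii)] Scaling $a$ and $b$ by $\sqrt p$ gives $v_{pm}\ge p\,v_m$ for $0<p\le1$. Hence $K_{pm}(f)\le K_m(f)/p$.
\item[(iv)] $0\le K_m(f)-(1-\sqrt{1-f})\sqrt{nk}/m\le(\pi/4)\sqrt{n/k}$.
\end{enumerate}
For (iv), note that $v_m(\cos\varphi)\le m/\sqrt{nk}$, with equality unless $\sin^2\varphi<m/(2k)$. In this exceptional range $\varphi\le(\pi/2)\sqrt{m/(2k)}$, and the integrand in $\varphi$ is $1/(2a)\le\sqrt{n/(2m)}$.

\subsection{The lower bound}

We prove (a) with a multiplicative potential of the kind introduced by \v Spalek \cite{Spalek}, who built on Ambainis \cite{Ambainis}. The sharp constant comes from the choice of a matrix that changes with time.

For a real positive definite matrix $h=\left(\begin{smallmatrix}A&r\\ r&C\end{smallmatrix}\right)$, let $R(h)$ be the compression of $h^{\otimes N}$ to $V$. It is positive definite, with entries
\[
\bra xR(h)\ket{x'}=A^nC^k\,\tilde r^{\,2|x\setminus x'|},\qquad \tilde r=r/\sqrt{AC}.
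\]
Every row sum equals $A^nC^k\nu(k,n,\tilde r)$, where for $r\ge0$
\be
\nu(k,n,r)=\sum_j\binom kj\binom nj r^{2j}\le\sum_j\frac{(knr^2)^j}{(j!)^2}\le e^{2r\sqrt{kn}} .
\label{nu}
\ee

Suppose that matrices $h_t=\left(\begin{smallmatrix}A_t&r_t\\ r_t&C_t\end{smallmatrix}\right)$ and numbers $0\le\eta_t<1$ satisfy
\be
A_0=C_0=1,\quad 0\le r_t<1,\quad h_{t+1}\succeq h_t,\quad Zh_{t+1}Z\succeq(1-\eta_t)h_t .
\label{order}
\ee
Put $R_t=R(h_t)$ and $\Phi_t=\bra{\Psi(t)}R_t^{-1}\otimes I\ket{\Psi(t)}$. Tensor products and compressions preserve the order of positive matrices, and $Z_Q$ preserves $V$. So $Z_QR_{t+1}Z_Q\succeq(1-\eta_t)^mR_t$ whenever $|Q|\le m$. Inversion reverses the order, and (\ref{joint}) gives
\[
\Phi_{t+1}\le(1-\eta_t)^{-m}\Phi_t .
\]
As $\ket s$ is an eigenvector of $R_0$, we have $\Phi_0=1/\nu(k,n,r_0)$.

For any projector $\Pi$ on the joint space, inserting $R_K^{1/2}R_K^{-1/2}$ gives
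\[
\|\Pi\Psi(K)\|^2\le\|\Pi(R_K\otimes I)\Pi\|\;\Phi_K .
\]
Let $\ell=\lceil fk\rceil$. Success corresponds to $\Pi=\sum_YE_Y\otimes M_Y$, where the $M_Y$ are the orthogonal projectors of the final measurement and $E_Y$ projects onto the span of the $\ket x$ with $x\supseteq Y$. Thus $\|\Pi(R_K\otimes I)\Pi\|\le\max_Y\|E_YR_KE_Y\|$. On the range of $E_Y$, the matrix $E_YR_KE_Y$ is symmetric with nonnegative entries and constant row sum $A_K^nC_K^k\,\nu(k-\ell,n,\tilde r_K)$, which is therefore its norm. Since $A_K,C_K\ge1$, we have $\tilde r_K\le r_K$, and (\ref{nu}) gives
\be
\|\Pi(R_K\otimes I)\Pi\|\le A_K^nC_K^k\,e^{2r_K\sqrt{(1-f)kn}} .
\label{norm}
\ee
Altogether,
\be
\ln\|\Pi\Psi(K)\|^2\le W-\ln\nu(k,n,r_0),
\label{master}
\ee
where
\[
W=n\ln A_K+k\ln C_K-m\sum_{t<K}\ln(1-\eta_t)+2r_K\sqrt{(1-f)kn}.
\]

Let $z=\lfloor dk/16\rfloor$. If $z=0$, the right side of (\ref{converse}) exceeds $1$, so assume $z\ge1$. Take $r_0=z/\sqrt{nk}$, so that $r_0\le z/k\le d/16$. Keep only the term $j=z$ of $\nu$, and use $z!\le e\,z^{z+1/2}e^{-z}$ and $\ln(1-p)\ge-2p$ for $0\le p\le1/2$. This gives
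\be
\ln\nu(k,n,r_0)\ge\ln\frac{(1-z/k)^{2z}z^{2z}}{(z!)^2}\ge2z(1-d/8)-2-\ln z .
\label{start}
\ee
It remains to make $W$ smaller than this.

\begin{Lemma}\label{dual}
Under the hypotheses of {\rm(a)}, and with this $r_0$, the conditions {\rm(\ref{order})} can be met with $W\le2z(1-5d/8)$.
\end{Lemma}

Given the lemma, (\ref{master}) and (\ref{start}) yield
\be
\|\Pi\Psi(K)\|^2\le e^2z\,e^{-dz}\le\frac{e^3}{16}\,k\,e^{-d^2k/16}\le2k\,e^{-d^2k/16},
\label{small}
\ee
which is (a). Note that (\ref{small}) holds for every projector $\Pi$ that satisfies (\ref{norm}).

To prove the lemma, write $v=v_m$ and define
\[
c_0=1-d,\qquad c_{t+1}=c_t-v(c_t).
\]
We claim that $c_t\ge\sqrt{1-f}$ and $\int_{c_t}^{c_0}dc/v\le t$ for all $t\le K$. By (ii), $\int_{c_0}^1dc/v\le\varepsilon K_m(f)$, so $\int_{\sqrt{1-f}}^{c_0}dc/v\ge K$. If the claim holds for some $t<K$, then by (i)
\[
\frac{c_t-\sqrt{1-f}}{v(c_t)}\ge\int_{\sqrt{1-f}}^{c_t}\frac{dc}v\ge1,
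\qquad\text{and}\qquad
\int_{c_{t+1}}^{c_t}\frac{dc}v\le1 .
\]
So it holds for $t+1$.

Let $a_t=a(c_t)$, $b_t=b(c_t)$ and $\beta_t=b_t\sqrt k/(a_t\sqrt n)$. By (\ref{ab}), $0<\beta_t\le1$, and $\beta_t<1$ only if $b_t^2=1-c_t^2$. Define
\be
\eta_t=2r_t\beta_t,\qquad w_t=2r_t(\beta_t^{-1}-\beta_t),\qquad
h_{t+1}=h_t+w_t\begin{pmatrix}c_t^2\,k/n&-c_t\sqrt{k/n}\\ -c_t\sqrt{k/n}&1\end{pmatrix}.
\label{choice}
\ee

We check (\ref{order}) by induction. If $w_t>0$, then $b_t^2\ge1-c_0^2\ge d$, while $a_t^2\le m/n\le d^2/64$. Hence
\[
0\le r_t-r_{t+1}=w_tc_t\sqrt{k/n}\le2r_ta_t/b_t\le r_t/4 .
\]
So the $r_t$ are positive and nonincreasing, and $\eta_t\le2r_0\le d/8$. The matrix added in (\ref{choice}) is positive semidefinite, so $h_{t+1}\succeq h_t$ and $A_t,C_t\ge1$. The diagonal entries of $Zh_{t+1}Z-(1-\eta_t)h_t$ are therefore at least $\eta_t$ and $\eta_t+w_t$. Its off-diagonal entry has modulus at most $2r_t$. Since $\eta_t(\eta_t+w_t)=4r_t^2$, this matrix is positive semidefinite.

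We now bound $W$. From $m=na_t^2+kb_t^2$ and $w_t(1-c_t^2)=w_tb_t^2$,
\be
m\eta_t+k(1-c_t^2)w_t=na_t^2\eta_t+kb_t^2(\eta_t+w_t)=2\sqrt{nk}\;r_t(c_t-c_{t+1}).
\label{identity}
\ee
Adding $2kc_t^2w_t=2\sqrt{nk}\,c_t(r_t-r_{t+1})$ gives
\begin{multline*}
m\eta_t+n(A_{t+1}-A_t)+k(C_{t+1}-C_t)\\
=2\sqrt{nk}\,\big[r_tc_t-r_{t+1}c_{t+1}+(r_t-r_{t+1})(c_t-c_{t+1})\big].
\end{multline*}
Here $c_t-c_{t+1}\le2a_t\le d/4$. Summing over $t$, we get
\[
m\sum_t\eta_t+n\ln A_K+k\ln C_K\le2z(c_0+d/4)-2\sqrt{nk}\,r_Kc_K .
\]
Next, $-\ln(1-\eta_t)\le\eta_t+\eta_t^2$. By (\ref{identity}), $m\sum_t\eta_t\le2z$, so $m\sum_t\eta_t^2\le2z\cdot d/8$. Finally $c_K\ge\sqrt{1-f}$. Therefore
\[
W\le2z(1-d+d/4+d/8)=2z(1-5d/8).
\]
This proves Lemma~\ref{dual} and part (a).

\subsection{The upper bound}

We first make the cell algorithm precise with a bound $\lambda$ on the mean query size, and then enforce the limit of $m$ calls per round. Put
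\[
q=\lceil\sqrt k/m\rceil,\qquad M=qm,\qquad\delta=M^{-1/3},\qquad\lambda=(1-\delta)M .
\]
A step will normally take $q$ rounds. Since $\max\{m,\sqrt k\}\le M\le m+\sqrt k$, we have $M\to\infty$ and $M=o(N)$. Let $g=\min\{1,f+k^{-1/3}\}$ and $c^*=\sqrt{1-g}$. We may assume that $\lambda\le N/2$ and $1-2\lambda/N>c^*$. In this subsection $a(c)$, $b(c)$ and $v(c)$ are taken with $\lambda$ in place of $m$.

The overlap starts at $c_0=1$. The first step uses $a=b=\sqrt{\lambda/N}$ and leads to $c_1=1-2\lambda/N$. From overlap $c_t$, $t\ge1$, we use
\[
b=b(c_t),\qquad a=\min\Big\{a(c_t),\frac{c_t-c^*}{2b}\Big\},
\]
and we stop when $c_T=c^*$. Every step has $na^2+kb^2\le\lambda$.

We must check that a unit vector $e\in{\mathbb R}^3$ with these inner products exists. For $a,b,c\in[0,1]$ it exists when the Gram determinant
\[
\Delta=(1-b^2-c^2)+a(2bc-a)
\]
is nonnegative. In the first step $\Delta=0$. In later steps
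\be
1-c^2\ge1-c_1^2=4\frac\lambda N\Big(1-\frac\lambda N\Big)\ge\frac\lambda n .
\label{first}
\ee
Together with (\ref{ab}) and $k\le n$, this gives $a\le b$. We also have $b^2\le1-c^2$ and $2ab\le c$. If $b\ge1/2$, then $a\le c/(2b)\le2bc$. If $c\ge1/2$, then $a\le b\le2bc$. In both cases $\Delta\ge0$. Otherwise $a,b,c<1/2$ and $\Delta\ge1-a^2-b^2-c^2>0$.

Every step but the first and the last has $c_{t+1}=c_t-v(c_t)$. For such a step (i) gives
\[
\int_{c_{t+1}}^{c_t}\frac{dc}{v}\ge\frac{v(c_t)}{v(c_{t+1})}\ge1-\ln\frac{v(c_{t+1})}{v(c_t)} .
\]
For $c\le c_1$, (\ref{ab}) and (\ref{first}) give $v(c)/v(c_1)\le b(c)/b(c_1)\le\sqrt{n/\lambda}$. Summing, and then using (ii), (iii) and (i), we obtain
\[
T\le K_\lambda(g)+\tfrac12\ln(n/\lambda)+2\le(1+o(1))K_M(f).
\]
If $q=1$, then $M=m$. If $q>1$, then $m<\sqrt k$ and $M<2\sqrt k$, and (iv) gives
\[
qK_M(f)\le K_m(f)+\frac\pi4\,\frac Mk\,\frac{\sqrt{nk}}m=(1+o(1))K_m(f).
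\]
In either case
\be
qT\le(1+o(1))K_m(f).
\label{steps}
\ee
The number of exposed targets is binomial with parameters $k$ and $g$. It equals $k$ if $g=1$. Otherwise it is at least $fk$ with probability $1-o(1)$, by Chebyshev's inequality.

In each step, and for each $x$, the size $|Q|$ of the queried set is distributed as a sum of independent Bernoulli variables with mean at most $(1-\delta)M$. Using $p_+^2\le2\delta^{-2}e^{\delta p}$ and $(1-\delta)e^\delta-1\le-\delta^2/2$, we get
\be
{\mathbb E}\,(|Q|-M)_+^2\le2\delta^{-2}e^{(1-\delta)M(e^\delta-1)-\delta M}\le2\delta^{-2}e^{-\delta^2M/2}=:\gamma^2 .
\label{overflow}
\ee
Thus $\gamma\to0$. We cannot simply discard the sets with $|Q|>M$, because $T$ grows with $N$ and $\gamma T$ need not be small. Instead we give those branches extra rounds. To preserve interference between branches that fall behind by different amounts, we start the computation at a superposition of times.

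\begin{Lemma}\label{clock}
Consider an algorithm with $T$ steps $U_tO_x$, where $O_x$ is as in {\rm(\ref{oracle})} but $|Q(y)|$ is unrestricted. Let $\tau(y)=\max\{q,\lceil|Q(y)|/m\rceil\}$. Suppose that, on each input, the algorithm succeeds with probability at least $P$ and the state $\psi$ before each step satisfies
\[
\sum_y(\tau(y)-q)^2\,|\langle y|\psi\rangle|^2\le\gamma^2 .
\]
Then for every integer $L\ge2$ there is an algorithm with $qT+L$ rounds of $m$ calls whose success probability $P'$ on each input satisfies $\sqrt{P'}\ge\sqrt P-\pi\gamma T/L$.
\end{Lemma}

The cell algorithm has this form, with $U_t$ rotating each cell so that the next vector $e$ becomes a fixed basis vector. Since $\tau(y)-q\le(|Q(y)|-M)_+$, the hypothesis follows from (\ref{overflow}). Take $L=\lceil\sqrt\gamma\,T\rceil+1$. The loss is then at most $\pi\sqrt\gamma\to0$. By (\ref{steps}), and because $K_m(f)\to\infty$, the number of rounds is at most $(1+o(1))K_m(f)$. So the lemma implies (b).

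To prove it, first add an integer counter with shift operator $D$ to the given algorithm. Start the counter in the unit vector
\[
\ket\chi=\sum_{i=0}^L\chi_i\ket i,\qquad\chi_i=\sqrt{2/L}\,\sin(\pi i/L).
\]
Then $\bra\chi D\ket\chi=\cos(\pi/L)$, so $\|D\chi-\chi\|\le\pi/L$ and $\|D^j\chi-\chi\|\le j\pi/L$. Let each query add $\tau(y)$ to the counter. Compare this with the evolution in which each query adds $q$, where the counter stays unentangled and never exceeds $K=qT+L$. On a state $\psi\otimes D^{qt}\chi$ of the latter evolution, the two versions of a step differ by a vector of squared norm
\[
\sum_y|\langle y|\psi\rangle|^2\,\|D^{\tau(y)-q}\chi-\chi\|^2\le(\pi\gamma/L)^2 .
\]
By telescoping, the final states differ by at most $\pi\gamma T/L$. Hence, when $\tau(y)$ is added, the component with a correct output and counter at most $K$ has norm at least $\sqrt P-\pi\gamma T/L$.

We now produce this component in $K$ rounds. For $1\le t\le T$, set $\tau_t(y)=\tau(y)$ and split $Q(y)$ in a fixed way into $\tau(y)$ batches, possibly empty, of size at most $m$. For other integers $t$, set $\tau_t(y)=1$ and $U_t=I$, with one empty batch. Use the basis $\ket{t,j}\ket y$ with $1\le j\le\tau_t(y)$. Each round queries the $j$th batch and is followed by the map
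\[
\ket{t,j}\ket y\mapsto
\begin{cases}
\ket{t,j+1}\ket y, & j<\tau_t(y),\\
\ket{t+1,1}\,U_t\ket y, & j=\tau_t(y).
\end{cases}
\]
This map is independent of $x$ and sends the basis to an orthonormal basis, so it is unitary. Only finitely many values of $t$ are visited, so $t$ may be stored modulo a large integer.

Start from $\sum_i\chi_i\ket{1-i,1}$ tensored with the original initial state. Consider a path that starts from a given $i$ and queries at the basis states $y_1,\dots,y_T$. It acquires the same amplitude as in the counter evolution, and it completes step $T$ after $i'=i+\sum_t\tau(y_t)$ rounds. If $i'\le K$, then after $K$ rounds it is at $\ket{T+1+K-i',1}$. Otherwise it is still at some $t\le T$. The part of the final state with $t>T$ is therefore exactly the part of the counter evolution with counter at most $K$, up to relabelling the counter. This proves Lemma~\ref{clock} and part (b).

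\subsection{Entropy and zero-error search}

For (c) we use the standard decomposition $V=V_0\oplus\dots\oplus V_k$ into orthogonal irreducible representations of the symmetric group (see, e.g., \cite{Filmus}). Here $V_0\oplus\dots\oplus V_j$ has dimension $\binom Nj$. The space $V_j$ is spanned by the coordinate permutations of $(\ket{01}-\ket{10})^{\otimes j}\otimes\ket{u_j}$, where $u_j$ is the uniform superposition of the strings of length $N-2j$ and weight $k-j$.

The operator $h\otimes h$ multiplies $\ket{01}-\ket{10}$ by $\det h$. Hence $R(h)$ acts on $V_j$ as the scalar
\[
A^nC^k(1-\tilde r^2)^j\,\nu(k-j,n-j,\tilde r).
\]
By (\ref{nu}), the projector onto $\bigoplus_{j\ge fk}V_j$, tensored with $I$, satisfies (\ref{norm}). Under the hypotheses of (a) it therefore satisfies (\ref{small}). Measuring this projector does not decrease the entropy of the reduced state on $V$, so
\be
S(\rho_C(K))\le1+\log\binom N{\lfloor fk\rfloor}+2k\,e^{-d^2k/16}\log\binom Nk .
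\label{entropy}
\ee

Now let $k\to\infty$, $k=o(N)$ and $K=(1+o(1))K_m(f)$. For fixed $0<p\le1$, we have $\log\binom N{\lfloor pk\rfloor}=(p+o(1))\log\binom Nk$. If $f<f'\le1$, then by (ii) there is a fixed $\varepsilon>0$ such that eventually $K\le(1-\varepsilon)K_m(f')$. Applying (\ref{entropy}) with $f'$ and letting $f'\downarrow f$ gives
\[
S(\rho_C(K))\le(f+o(1))\log\binom Nk .
\]
For $f=1$ this bound is trivial.

Conversely, let $0<f'<f$. By (ii) and (b), $K$ rounds eventually suffice to find $\ell=\lceil f'k\rceil$ targets with $P_e=o(1)$. Conditioning on whether $Y\subseteq X$, as in Fano's inequality, gives
\[
H(X|Y)\le1+\log\binom{N-\ell}{k-\ell}+P_e\log\binom Nk\le(1-f'+o(1))\log\binom Nk .
\]
Letting $f'\uparrow f$ and using Holevo's bound completes the proof of (c).

In (d) an algorithm may decide by measurement when to stop, and its output must always be correct. Cutting it off after $(1-\varepsilon)K_m(1)$ rounds and applying (a) shows that it has stopped by then with probability $o(1)$. As $\varepsilon$ is arbitrary, the lower bound follows. For the upper bound, run the algorithm of (b) with $f=1$, check its $k$ outputs with the oracle, and repeat until the check succeeds. The check takes $\lceil k/m\rceil$ rounds, which is $o(K_m(1))$ by (ii) and (iv). The expected number of runs is $1+o(1)$. This completes the proof of Proposition~\ref{main}.

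\subsection*{Discussion}

The curve (\ref{time}) takes a simple form in two regimes. If $m\ge2k$, the optimal fraction of targets found in $K\le K_m(1)$ rounds is asymptotically
\[
f={\rm sn}^2\big(2K\sqrt{m/n}\;\big|\;k/m\big).
\]
The sine of Grover's algorithm is replaced by Jacobi's elliptic sine, and it reappears as $k/m\to0$. In that limit, finding all $k$ targets takes no longer, to leading order, than finding a unique one. If $m=o(k)$, then
\[
f=1-\Big(1-\frac{mK}{\sqrt{k(N-k)}}\Big)^2 .
\]
In particular, sequential search for all targets takes $(1+o(1))\sqrt{k(N-k)}$ queries as $k\to\infty$. At $k=N/2$ this agrees with \cite{vanDam,Farhi}.

Several devices in the algorithm have precedents. Charging a query by the weight of the queried component is the Las Vegas complexity of Belovs and Yolcu \cite{BY}. Replacing many weak queries by a few full ones goes back to Cleve et al.\ \cite{Cleve}, and the sine-shaped counter state is familiar from optimal quantum clocks \cite{BDM}. The general conversions to a fixed number of queries in \cite{BY,BJY} lose a factor that depends on the error. Lemma~\ref{clock} avoids that loss because the query size is concentrated.

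The results have two limitations. They count only oracle rounds, and the algorithm as written uses $N$ cells of memory. For $k\ge2$ they are also asymptotic, so we make no claim about the particular sizes treated in \cite{Shirobokov}, and we do not determine the optimal constant when $k\ge2$ and $m$ are both bounded.

\begin{thebibliography}{99}
\bibitem{Grover} L.~K. Grover, ``A fast quantum mechanical algorithm for database search,'' {\it Proc.\ 28th ACM STOC}, 212--219, 1996.
\bibitem{Bennett} C.~H. Bennett, E.~Bernstein, G.~Brassard and U.~Vazirani, ``Strengths and weaknesses of quantum computing,'' {\it SIAM J. Comput.} 26, 1510--1523, 1997.
\bibitem{Boyer} M.~Boyer, G.~Brassard, P.~H{\o}yer and A.~Tapp, ``Tight bounds on quantum searching,'' arXiv:quant-ph/9605034.
\bibitem{Zalka} C.~Zalka, ``Grover's quantum searching algorithm is optimal,'' {\it Phys.\ Rev.\ A} 60, 2746, 1999.
\bibitem{Bose} S.~Bose, L.~Rallan and V.~Vedral, ``Communication capacity of quantum computation,'' arXiv:quant-ph/0003072.
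\bibitem{Arikan} E.~Arikan, ``An information-theoretic analysis of Grover's algorithm,'' arXiv:quant-ph/0210068.
\bibitem{KSW} H.~Klauck, R.~\v Spalek and R.~de Wolf, ``Quantum and classical strong direct product theorems and optimal time-space tradeoffs,'' {\it SIAM J. Comput.} 36, 1472--1493, 2007.
\bibitem{Ambainis} A.~Ambainis, ``A new quantum lower bound method, with an application to a strong direct product theorem for quantum search,'' {\it Theory of Computing} 6, 1--25, 2010.
\bibitem{Spalek} R.~\v Spalek, ``The multiplicative quantum adversary,'' arXiv:quant-ph/0703237.
\bibitem{vanDam} W.~van Dam, ``Quantum oracle interrogation: getting all information for almost half the price,'' {\it Proc.\ 39th IEEE FOCS}, 362--367, 1998.
\bibitem{Farhi} E.~Farhi, J.~Goldstone, S.~Gutmann and M.~Sipser, ``Bound on the number of functions that can be distinguished with $k$ quantum queries,'' {\it Phys.\ Rev.\ A} 60, 4331, 1999.
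\bibitem{GR} L.~K. Grover and J.~Radhakrishnan, ``Quantum search for multiple items using parallel queries,'' arXiv:quant-ph/0407217.
\bibitem{Shirobokov} S.~Shirobokov, B.~Jaderberg et al., ``Discovering formally verified quantum programs with AI,'' arXiv:2611.09822.
\bibitem{Senge} S.~Senge, ``LAIF: Autoresearch for the rest of us,'' arXiv:2612.01141, Section 10.24.7.
\bibitem{NC} M.~A. Nielsen and I.~L. Chuang, {\it Quantum Computation and Quantum Information}, Cambridge University Press, 2000.
\bibitem{Filmus} Y.~Filmus, ``An orthogonal basis for functions over a slice of the Boolean hypercube,'' {\it Electron.\ J. Combin.} 23, P1.23, 2016.
\bibitem{BY} A.~Belovs and D.~Yolcu, ``One-way ticket to Las Vegas and the quantum adversary,'' arXiv:2301.02003.
\bibitem{Cleve} R.~Cleve, D.~Gottesman, M.~Mosca, R.~D. Somma and D.~L. Yonge-Mallo, ``Efficient discrete-time simulations of continuous-time quantum query algorithms,'' arXiv:0811.4428.
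\bibitem{BDM} V.~Bu\v zek, R.~Derka and S.~Massar, ``Optimal quantum clocks,'' {\it Phys.\ Rev.\ Lett.} 82, 2207, 1999.
\bibitem{BJY} A.~Belovs, S.~Jeffery and D.~Yolcu, ``Taming quantum time complexity,'' arXiv:2311.15873.
\end{thebibliography}

\end{document}
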